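\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newcommand{\vn}{\vspace{3mm}\noindent}
\newcommand{\B}{\hfill$\Box$}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cN{{\cal N}}
\def\cI{{\cal I}}
\def\va{\varphi}
\def\ep{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\thesubsection}{(\thesection.\arabic{subsection})}
\newcommand{\para}{\par\vspace{4mm}\noindent\refstepcounter{subsection}{\bf\thesubsection}\ }
\begin{document}
\sloppy

\title{The truncation level of $p$-divisible groups\\ with a given $p$-kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Introduction.} Over an algebraically closed field of characteristic $p$, a $p$-divisible group $X$ is determined by $X[p^n]$ for large $n$. Write $n(X)$ for the least such $n\geq1$. Oort proved that $n(X)=1$ if $X[p]$ is {\it minimal}, see \cite{Min}, Theorem 1.2. How much of $X$ has to be known when its $p$-kernel is some other group scheme $G$?

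Call $X$ a {\it lift} of $G$ if $X[p]\cong G$. Let $n(G)$ be the maximum of $n(X)$ over all lifts, and let $\delta(G)$ be the largest vertical distance between the Newton polygons of two lifts. We show:
\begin{center}
{\it for every $G$ we have \ $\lfloor2\delta(G)\rfloor\ \leq\ n(G)\ \leq\ \lfloor2\delta(G)\rfloor+2$.}
\end{center}
The upper bound is the exact value unless $G$ is minimal or lies in an explicit ``exceptional'' class, see \ref{th}. In that class equality can fail, see \ref{ex}. The number $\delta(G)$ is read off from the words which classify $G$. We also find that, whatever $G$ is, {\it a general lift $X$ is determined by $X[p^2]$.}

\vn{\bf Remark} (earlier work).
\begin{description}
\item[Level one.] Only minimal groups have $n(X)=1$, see \cite{Simple} and \cite{Va2}, Theorem 1.6. Oort's theorem has been extended to $F$-crystals and to loop groups, see \cite{Xiao}, \cite{Vi1}, \cite{Nie}.
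\item[Bounds.] Vasiu bounded $n(X)$ by the level torsion, see \ref{level}; we use this throughout. Lau, Nicole and Vasiu proved $n(X)\leq\lfloor2\nu(h-d)\rfloor$ for a non-ordinary $X$ whose Newton polygon $\nu$ ends at $(h,d)$, and they showed that this is optimal when $\nu$ is a straight line, see \cite{LNV}. Their bound is twice the distance from $\nu$ to the Hodge polygon, rounded down; it does not involve $X[p]$.
\item[Polygons.] Among the Newton polygons of the lifts of $G$ there is a lowest one, see \cite{Har}, \cite{Vi1}, and a highest one, see \cite{GHN}, \cite{Vi2}. We derive both facts again in the explicit form we need. Our ``blocks'' correspond to the $P$-alcove decompositions of \cite{GHN}.
\item[Diagrams.] The admissible resolutions of Section \ref{S4} are a version, on a torus, of Deodhar's distinguished subexpressions; see \cite{Deo}, and \cite{GL}, \cite{Mar} for related pictures. Lemma \ref{abs} is a form of the partial conjugation method of \cite{He}, \cite{Vi1}.
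\end{description}

\noindent
The base field $k$ is algebraically closed of characteristic $p$. We write $W$ for its ring of Witt vectors, $L=W[1/p]$, and $\sigma$ for the Frobenius. Dieudonn\'e modules $(M,\va)$ are covariant, and the Newton polygon $\cN(X)$ is the convex function on $[0,h]$ given by the slopes of $\va$. By $\|\cdot\|$ we denote the supremum norm, and by $\ord$ the least $p$-adic valuation of the entries of a matrix.

\section{Notation and statement of the theorem}

\para\label{words}{\bf Words.} Consider a finite set $I$ with a permutation, written $i\mapsto i+1$, and with letters $\ep_i\in\{0,1\}$. Assume that no cycle of $I$ carries a proper power of a shorter word. Put
$$M=\bigoplus_{i\in I}We_i,\qquad \va_0e_i=p^{\ep_i}e_{i+1},\qquad K=1+p\End(M).$$
By \cite{Kraft}, every $p$-kernel $G$ of a $p$-divisible group is the $p$-kernel of such an $(M,\va_0)$, for a unique collection of cyclic words. The Dieudonn\'e modules of the lifts of $G$ are, up to isomorphism, the $(M,g\va_0)$ with $g\in K$; see \cite{Va1}, Lemma 3.2.2.

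For coprime $m,n\geq0$, the group $H_{m,n}$ has a Dieudonn\'e module spanned by $A_0,A_1,\ldots$, with $pA_j=A_{j+m+n}$ and $\va A_j=A_{j+n}$. Products of such groups, and their $p$-kernels, are called {\it minimal}.

\para\label{taut}{\bf Taut strings.} Choose $\omega\in[0,1]^I$ such that the numbers
$$s_i=\ep_i+\omega_{i+1}-\omega_i$$
have the least possible sum of squares. Make the same choice on cycles carrying the same word. By strict convexity the $s_i$ are unique. Varying one $\omega_i$ shows:
$$s_{i-1}>s_i\ \Rightarrow\ \omega_i=0,\qquad\quad s_{i-1}<s_i\ \Rightarrow\ \omega_i=1.\eqno(\ast)$$
We write $\gamma(G)$ for the convex polygon whose slopes are the $s_i$.

Give $\RR^2$ the coordinates $\tau$ (time) and $y$ (height). Each cycle defines a broken line, infinite in both directions, through the points $(n,\ \ep_i+\cdots+\ep_{i+n-1}+\omega_{i+n})$. These lines and their translates under $\ZZ^2$ are the {\it taut strings}. The step from $i$ to $i+1$ has slope $s_i$. By $(\ast)$ a taut string bends only at lattice points.

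\para\label{strands}{\bf Strands and blocks.} The {\it future} of $i$ is the sequence $(\ep_i,\ep_{i+1},\ldots)$. Write $i\prec j$ for the lexicographic order of futures. Equal futures occur only at corresponding places of cycles with the same word; these we order by a fixed numbering of the cycles. For a small $\eta>0$ choose $\omega'_i\in(0,1)$ within $\eta$ of $\omega_i$, such that
$$\omega'_i<\omega'_j\quad\Longleftrightarrow\quad\omega_i<\omega_j,\ \mbox{ or }\ \omega_i=\omega_j\mbox{ and }i\prec j.$$
Replacing $\omega$ by $\omega'$ turns the taut strings into {\it strands}. Two strands cross at most once between consecutive integral times, and never at an integral time. Which steps cross does not depend on $\eta$.

Draw an arrow from a cycle $C$ to a cycle $C'$ if a strand of $C$ passes upward through a strand of $C'$. The strongly connected components of this directed graph are the {\it blocks} of $G$. For a block $J\subset I$ put
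$$\lambda_J=\frac1{\#J}\sum_{i\in J}\ep_i,\qquad\quad\delta_J=\sum_{i\in J}\max(0,\lambda_J-s_i).$$
The step of $J$ from $i$ to $i+1$ is {\it red} if $s_i\leq\lambda_J$, and {\it blue} otherwise. A cycle in which both colours occur falls into maximal arcs of one colour, its {\it runs}. Cycles of one colour have no runs.

\vn{\bf Definition.} {\it A block is} exceptional {\it if both of the following hold.}\\
{\bf (E1)} {\it The number of its cycles having a positive even number of red runs is odd.}\\
{\bf (E2)} {\it If slopes $a/b$ and $a'/b'$, in lowest terms, occur in two different runs of the same colour, then $|ab'-a'b|\leq1$.}\\
{\it We call $G$} exceptional {\it if every block for which $\delta_J$ is largest is exceptional.}

\para\label{th}{\bf Theorem.} {\it Let $G\neq0$ be the $p$-kernel of a $p$-divisible group over $k$.}\\
{\bf (a)} {\it For every lift $X$ of $G$ we have
$$n(X)\ \leq\ 2+\big\lfloor\,2\,\|\cN(X)-\gamma(G)\|\,\big\rfloor.$$
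A general lift has Newton polygon $\gamma(G)$, and hence is determined by $X[p^2]$.}\\
{\bf (b)} {\it We have $\delta(G)=\max_J\delta_J$, and
$$\lfloor2\delta(G)\rfloor\ \leq\ n(G)\ \leq\ \lfloor2\delta(G)\rfloor+2.$$}
{\bf (c)} {\it If $G$ is neither minimal nor exceptional, then $n(G)=\lfloor2\delta(G)\rfloor+2$.}

\vn{\bf Remark.} ``General'' means that, for large $N$, the class modulo $p^N$ of the element $g\in K$ in \ref{words} lies in a suitable dense open subset of the affine space of all such classes.\\
{\bf Remark.} For minimal $G$ the proof of (a) gives Oort's value $n(G)=1$, see \ref{oort}.

\para{\bf Examples.} For the word $0^a1^b$ with $a,b\geq2$ the slopes are $1/a$ and $1-1/b$, and $\delta(G)=ab/(a+b)-1$. We obtain $n(G)=\lfloor2ab/(a+b)\rfloor$, the extreme value found in \cite{LNV}.

If $G$ is given by $r\geq1$ copies of $000111$ and $r'$ copies of $01$, then $\delta(G)=r/2$ and $n(G)=r+2$. For the supersingular lifts of this $G$ the bound of \cite{LNV} is $3r+r'$.

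\para\label{level}{\bf Level torsion.} Let $(M,\va)$ be the Dieudonn\'e module of $X$. Write $x\in\End(M)$ as $x_++x_0+x_-$, according to the signs of the slopes of conjugation by $\va$ on $\End(M)[1/p]$. Let $\ell(X)\geq0$ be the least integer such that
$$\va^nx_+\va^{-n},\qquad\va^nx_0\va^{-n},\qquad\va^{-n}x_-\va^n$$
lie in $p^{-\ell(X)}\End(M)$ for all $x$ and all $n\geq0$. We use the following results of Vasiu, see \cite{Va2}, 1.4.2 and 1.6: {\it one has $n(X)\leq\max(1,\ell(X))$, with equality if $X$ is a product of isoclinic groups; and $n(X)=1$ only if $X$ is minimal.}

\section{An upper bound}

\para\label{up}{\bf Proposition.} {\it Every lift $X$ of $G$ satisfies $\cN(X)\geq\gamma(G)$, with equality for a general lift. Moreover $\ell(X)\leq\lfloor2\Delta\rfloor$, where}
$$\Delta=\max_i\omega_i-\min_i\omega_i+\|\cN(X)-\gamma(G)\|.$$

\para\label{det} We prepare the proof. Let $t$ be an irrational real number. Consider the series $\sum_{n\in\ZZ}a_nT^n$ with $a_n\in L$ and $\ord(a_n)-nt\to\infty$ for $|n|\to\infty$, multiplied by the rule $Ta=\sigma(a)T$. A non-zero series has a unique term for which $\ord(a_n)-nt$ is least. Hence these series form a skew field, with the valuation $v=\min_n(\ord(a_n)-nt)$.

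For a square matrix $P$ over this skew field, let $v(P)$ be the least valuation of an entry. Let $D(P)$ be the valuation of its Dieudonn\'e determinant \cite{Die}, with $D(P)=\infty$ for singular $P$. This is additive in products, and it can be computed by Gaussian elimination. If $P$ is invertible, and $P^{ij}$ is obtained by deleting row $i$ and column $j$, then Cramer's rule reads
$$v\big((P^{-1})_{ji}\big)=D(P^{ij})-D(P).\eqno(1)$$
Given real numbers $\alpha_i$ and $\beta_j$, call $v(P_{ij})-\alpha_i-\beta_j$ the {\it excess} of the entry $P_{ij}$. Elimination, always using a pivot of least excess, shows:
$$\mbox{if no excess is negative, then}\quad D(P)\geq\sum\alpha_i+\sum\beta_j.\eqno(2)$$
Equality holds if in addition every row and every column has exactly one entry of excess zero.

For a convex polygon $\xi$ with slopes $\mu_1,\ldots,\mu_h$ write
$$\xi^*(t)=\min_x\,(\xi(x)-tx)=\sum_i\min(0,\mu_i-t).$$

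\para\label{res}{\bf Lemma.} {\it Let $\Phi$ be the matrix of $\va$ on a basis of the Dieudonn\'e module of $X$.}\\
{\bf (i)} {\it We have $D(1-\Phi T)=\cN(X)^*(t)$.}\\
{\bf (ii)} {\it Let $\Delta\geq0$. If $v((1-\Phi T)^{-1})\geq-\Delta$ for all irrational $t$ near the slopes of $X$, then $\ell(X)\leq\lfloor2\Delta\rfloor$.}\\
{\bf Proof.} A change of basis over $L$ conjugates $1-\Phi T$. So for (i) it suffices to take the isocrystal of $H_{m,n}$ with its standard basis. There elimination leaves the single entry $1-p^nT^{m+n}$, which gives (i).

Let $\Pi_{>t}$, $\Pi_{<t}$, $\Pi_\mu$ be the projectors of the slope decomposition, and let $\Phi_n$ be the matrix of $\va^n$. As $(\Phi T)^n=\Phi_nT^n$, we have
$$(1-\Phi T)^{-1}=\sum_{n\geq0}\Pi_{>t}\Phi_nT^n-\sum_{n<0}\Pi_{<t}\Phi_nT^n.$$
The hypothesis therefore gives, for all $n\geq0$,
$$\ord(\va^n\Pi_{>t})\geq nt-\Delta,\qquad\ord(\va^{-n}\Pi_{<t})\geq-nt-\Delta;$$
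for $n=0$ the second inequality follows from the first. Let $t$ tend to a slope $\mu$ from either side. We find that $\va^n\Pi_{>\mu}$ and $\va^n\Pi_\mu$ have order at least $n\mu-\Delta$, and that $\va^{-n}\Pi_{<\mu}$ and $\va^{-n}\Pi_\mu$ have order at least $-n\mu-\Delta$. Since
$$x_+=\sum_\mu\Pi_{>\mu}\,x\,\Pi_\mu,\qquad x_0=\sum_\mu\Pi_\mu\,x\,\Pi_\mu,\qquad x_-=\sum_\mu\Pi_{<\mu}\,x\,\Pi_\mu,$$
the three operators in \ref{level} have order at least $-2\Delta$. Orders are integers. \B\ref{res}

\para\label{pfup}{\bf Proof of} \ref{up}. Write $\gamma=\gamma(G)$ and $\va=g^{-1}\va_0$ with $g\in K$. We may replace $1-\Phi T$ by $P=g(1-\Phi T)$. This matrix is the sum of the identity, of the terms $-p^{\ep_j}T$ in the places $(j+1,j)$, and of $g-1$. Take
$$\alpha_i=-\omega_i,\qquad\beta_j=\omega_j+\min(0,s_j-t);\qquad\mbox{then}\quad\sum\alpha_i+\sum\beta_j=\gamma^*(t).$$
In column $j$ the term $1$ has excess $\max(0,t-s_j)$, and the term $-p^{\ep_j}T$ has excess $\max(0,s_j-t)$. The entry $(i,j)$ of $g-1$ has excess at least $1+\omega_i-\omega_j\geq0$. By (2) we get $\cN(X)^*(t)\geq\gamma^*(t)$ for all irrational $t$, hence $\cN(X)\geq\gamma$. Applying (2) to $P^{ij}$ and using (1), we get
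$$v\big((P^{-1})_{ji}\big)\ \geq\ \gamma^*(t)-\cN(X)^*(t)-(\omega_j-\omega_i)\ \geq\ -\Delta.$$
By \ref{res} this proves the bound for $\ell(X)$. In particular the isomorphism class of $X$ depends only on $g$ modulo a fixed power of $p$.

Now fix a break point of $\gamma$, and choose $t$ between the two slopes which meet there. The sets
$$A=\{i\mid s_{i-1}>t>s_i\},\qquad A'=\{j\mid s_{j-1}<t<s_j\}$$
have the same size. Match them, and let $g-1$ have the entry $p$ in the matched places $(i,j)\in A\times A'$, and zero elsewhere. By $(\ast)$ these entries have excess zero. The other entries of excess zero are $(j,j)$ for $s_j>t$, and $(j+1,j)$ for $s_j<t$. For every $j\in A'$, clear the entry $(j,j)$ by means of column $j-1$. Then every row and every column has exactly one entry of excess zero. So $\cN(X)^*(t)=\gamma^*(t)$, which means that $\cN(X)$ passes through the break point.

By Grothendieck's specialization theorem (\cite{Katz}, 2.3.1) this is an open condition on $g$. Hence for general $g$ the polygon $\cN(X)$ passes through all break points of $\gamma$, and then it equals $\gamma$. \B\ref{up}

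\para\label{oort}{\bf Remark.} If $G$ is minimal we can take $\omega=j/(m+n)$ at the basis vector $A_j$ of $H_{m,n}$, for $0\leq j<m+n$. Then $s$ is constant on every cycle, and all entries of $g-1$ have positive excess. Equality holds in (2) for every $g$. Hence $\cN(X)=\gamma(G)$, so $\Delta<1$ and $n(X)=1$.

\section{An Iwahori group}

\para\label{iw} Attach to the vector $p^ne_i$ the point $(0,n+\omega'_i)$ and the strand through that point. Let $\cI\subset\GL(M)$ consist of the automorphisms which send each of these vectors into the $W$-span of the vectors of equal or greater height. This is an Iwahori subgroup, and it contains $K$.

Number the blocks $J_1,J_2,\ldots$ in such a way that no arrow leads from an earlier block to a later one. Let $\beta(G)$ be the polygon which has, in this order, edges of slope $\lambda_{J_a}$ and width $\#J_a$.

\para\label{blocks}{\bf Proposition.} {\it Every lift $X$ of $G$ satisfies $\cN(X)\leq\beta(G)$, and}
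$$\|\beta(G)-\gamma(G)\|=\max_J\delta_J.$$
{\bf Proof.} Let $S=J_1\cup\cdots\cup J_a$, with complement $S'$, so that $M=M_S\oplus M_{S'}$. Put
$${\mathfrak n}=\{x\in\Hom(M_S,M_{S'})\mid1+x\in\cI\}.$$
No strand of $S$ passes upward through a strand of $S'$. Hence $\va_0{\mathfrak n}\va_0^{-1}\subset{\mathfrak n}$.

The lattice ${\mathfrak n}$ is also stable under conjugation by the elements of $K$ which preserve $M_S$ and $M_{S'}$. So, for any two lifts of the factors of $G$ given by $S$ and $S'$, the slopes of the first are at most those of the second. Taking general lifts, we see from \ref{up} that $s_i\leq s_j$ for $i\in S$ and $j\in S'$. Thus $\gamma(G)$ is the concatenation of the polygons $\gamma$ of the blocks. This gives the second statement.

Let $e_S$ be the exterior product of the $e_i$ with $i\in S$, and put $d_S=\sum_{i\in S}\ep_i$. By the Iwahori factorization, the set $\Omega=\cI e_S$ equals $W^\times(1+{\mathfrak n})e_S$. Hence $\va_0\Omega\subset p^{d_S}\Omega$. For $\va\in K\va_0$ it follows that $\va^ne_S\in p^{nd_S}\Omega$, so this vector has order exactly $nd_S$. Therefore the least slope of $\bigwedge^{\#S}\va$, which is $\cN(X)(\#S)$, is at most $d_S$. By convexity $\cN(X)\leq\beta(G)$. \B\ref{blocks}

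\para\label{bigon} Say that two strands are {\it together} at an integral time if no lattice point lies between them at that time.

\vn{\bf Lemma.} {\it Let $a<c$ be integers. Two strands which are together at all integral times strictly between $a$ and $c$ cross at most once in $[a,c]$.}\\
{\bf Proof.} Otherwise, after shrinking the interval, the first strand is below the second at the times $a$ and $c$, and above it at an integral time $b$ in between. Let $f$ be the height of the first taut string minus that of the second. Then $f(a)\leq0$, $f(b)\geq0$ and $f(c)\leq0$. Consider a time at which the strands are together. By $(\ast)$, the second difference of $f$ at this time is $\geq0$ if $f>0$, and it is $\leq0$ if $f<0$. The maximum principle gives $f(b)=0$.

So at time $b$ the order of the strands is decided by $\prec$. Their futures differ, since otherwise the order would never change. Let $c'>b$ be the first integral time at which they are not together. There the first strand is the higher one, so $c'>c$ and $f(c')\geq0$. The minimum principle gives $f\geq0$ on $[b,c']$, hence $f(c)=0$. Then the order at time $c$ is also decided by $\prec$, and it is the same as at time $b$. This is a contradiction. \B\ref{bigon}

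\para\label{abs}{\bf Lemma.} {\it For every $\va\in\cI\va_0\cI$, the module $(M,\va)$ defines a lift of $G$.}\\
{\bf Proof.} After a conjugation we have $\va=g\va_0$ with $g\in\cI$. The $p$-kernel depends only on the class of $g$ in $\GL(M/pM)$. Let $u_{ij}$ denote any transvection $e_i\mapsto e_i+ce_j$. Conjugation by $\va_0$ turns it into $e_{i+1}\mapsto e_{i+1}+\sigma(c)p^{\ep_j-\ep_i}e_{j+1}$. Since $(M,ug\va_0)\cong(M,g\va_0u)$, the following changes of $g$ do not alter the $p$-kernel:
\begin{itemize}
\item if $\ep_i=\ep_j$, replace a left factor $u_{ij}$ by a right factor $u_{i+1,j+1}$, or conversely;
\item if $\ep_i<\ep_j$, delete a left factor $u_{ij}$;
\item if $\ep_i>\ep_j$, delete a right factor $u_{i+1,j+1}$.
\end{itemize}
Let $<_n$ be the order on $I$ given lexicographically by $(\ep_i,\ldots,\ep_{i+n-1},\omega'_{i+n})$. Let $B_n\subset\GL(M/pM)$ be generated by the diagonal matrices and the $u_{ij}$ with $i<_nj$. We start with $g\in B_0$.

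Suppose $g\in B_n$. Write $g=bu$, where $b\in B_n\cap B_{n+1}$ and $u$ is a product of elements $u_{ij}$ with $i<_nj$ and $j<_{n+1}i$. For such a pair the strands of $e_i$ and $e_j$ are together at the times $0,\ldots,n$. The first is the lower one at time $n$ and the higher one at time $n+1$. By \ref{bigon} it is the lower one at time $-1$, so $\ep_{i-1}\geq\ep_{j-1}$. Hence, working from the right, each factor of $u$ can be deleted, or moved to the left as an element $u_{i-1,j-1}$ of $B_{n+1}$. This replaces $g$ by an element of $B_{n+1}$.

For large $n$ the order $<_n$ is $\prec$. Let $\Lambda$ be the product of the general linear groups on the classes of indices with equal futures. Now $g$ is the product of an element of $\Lambda$ and of elements $u_{ij}$ for which $i$ has a strictly smaller future than $j$. Move all factors once from the left to the right. The factor in $\Lambda$ stays in $\Lambda$. Each $u_{ij}$ is deleted, or is replaced by one for which the futures differ one step earlier. After finitely many rounds $g\in\Lambda$. By Lang's theorem $g=l^{-1}\va_0l\va_0^{-1}$ with $l\in\Lambda$, so the $p$-kernel is $G$. \B\ref{abs}

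\section{Isoclinic lifts and proof of the theorem}\label{S4}

\para\label{low}{\bf Proposition.} {\it Let $J$ be a block with $\delta_J>0$. The factor of $G$ given by $J$ has an isoclinic lift $X$ with $\ell(X)\geq\lfloor2\delta_J\rfloor$. If $J$ is not exceptional, it has one with $\ell(X)\geq\lfloor2\delta_J\rfloor+2$.}

\para{\bf Proof of} \ref{th}. Part (a) follows from \ref{up} and \ref{level}. A block with $\delta_J=0$ has an isoclinic lift by \ref{up}; for the other blocks take the lifts of \ref{low}. The product $X$ of all these has Newton polygon $\beta(G)$. By \ref{up} and \ref{blocks} we get $\delta(G)=\max_J\delta_J$, and (a) gives the upper bound in (b).

The level torsion of a product is at least that of each factor, and $n(X)=\max(1,\ell(X))$ by \ref{level}. This gives the lower bound in (b), and it gives (c) when $\delta(G)>0$. If $\delta(G)=0$ and $G$ is not minimal, then $n(G)\geq2$ by the last statement of \ref{level}. \B\ref{th}

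\para\label{resol} From here to the end of this section $I=J$ is one block. We write $h=\#I$, $\lambda=\lambda_J=d/h$ and $\delta=\delta_J>0$; note that $0<\lambda<1$. Put
$$\rho=\lambda\tau-y.$$
Deform the steps of the strands slightly, keeping their end points, so that different crossings in the torus $\RR^2/\ZZ^2$ occur at different times.

A {\it resolution} is a choice of some of these crossings, called {\it elbows}. At an elbow we reconnect the two crossing arcs into an {\it upper branch} (their maximum) and a {\it lower branch} (their minimum). This gives a system of closed curves in the torus. If there is only one curve, its class is $(h,d)$. Then $\rho$, taken on a lift of the curve to the plane, defines a function on the curve, unique up to a constant. We call this function the {\it level}. An elbow is {\it admissible} if
$$\mbox{level on the lower branch}\ \geq\ \mbox{level on the upper branch}.$$
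The difference of the two sides lies in the discrete group $\ZZ+\lambda\ZZ$. So it suffices to check the inequality up to $O(\eta)$. We take $\eta$ small, and we suppress errors $O(\eta)$ in values of $\rho$ and of the level.

The function $\rho$ does not decrease along red steps, and it decreases along blue steps. The initial point of a red run is called a {\it minimum}, and its end point a {\it maximum}. By $(\ast)$ a minimum lies just above a lattice point, and a maximum lies just below one.

\para\label{latt}{\bf Lemma.} {\it Suppose that a resolution has one curve and that all its elbows are admissible. Suppose that the level at some maximum exceeds the level at some minimum by $\delta'\in\ZZ+\lambda\ZZ$. Then there is an isoclinic lift $X$ with $\ell(X)\geq2+\lfloor2\delta'\rfloor$.}

\vn{\bf Proof. (1)} {\it Construction of a lift.} For $\tau\in[0,1]$ not the time of a crossing, order the vectors $p^ne_i$ by the heights of their strands at time $\tau$. Let $\cI_\tau$ be the stabilizer of the resulting chain of lattices. Then $\cI_0=\cI$ and $\cI_1=\va_0^{-1}\cI\va_0$.

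Let $\tau<\tau'$ be separated by one crossing, at which the strand of a vector $a$ passes downward through the strand of a vector $b$. Then $\cI_\tau$ is the product of $\cI_\tau\cap\cI_{\tau'}$ and the group of transvections $b\mapsto b+ca$, $c\in W$. The latter group lies in $\cI_0$, because $a$ is above $b$ at time $0$. Hence $\cI_\tau\cI_0\subset\cI_{\tau'}\cI_0$. If the crossing is an elbow, define $E$ by
$$Eb=a,\qquad Ea=a-b,$$
fixing the other basis vectors. This is $b\mapsto b+a$ followed by $a\mapsto a-b$, so $E\in\cI_{\tau'}\cI_\tau$. Let $E_1,\ldots,E_r$ belong to the elbows, in the order of time. By induction $E_r\cdots E_1\in\cI_1\cI_0$. By \ref{abs},
$$\va=\va_0E_r\cdots E_1$$
defines a lift.

\vn{\bf (2)} {\it The lift is isoclinic.} Give each vector $p^ne_i$ the weight ``level minus $\rho$'', taken on its strand at time $\tau$. This defines a valuation $w_\tau$ on $M[1/p]$, diagonal in the basis $(e_i)$. It changes only at elbows, where the weights of $a$ and $b$ are exchanged. By admissibility $E$ is an isometry from $w_\tau$ to $w_{\tau'}$. Further $w_0(\va_0x)=w_1(x)+\lambda$. So $w=w_0$ satisfies $w(\va x)=w(x)+\lambda$, and $\va$ is isoclinic.

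\vn{\bf (3)} {\it A perturbation.} Renumber the basis by $\ZZ/h$ along the resolved curve. Let the given minimum have index $0$ and the given maximum index $n_1$. Put $w_{(i)}=w(e_i)$. Then
$$w_{(i+1)}\equiv w_{(i)}+\lambda\pmod\ZZ,\qquad w_{(n_1)}-w_{(0)}=1+\delta'.$$
Let $q\geq2$ be the denominator of $\lambda$, and choose $\kappa$ with $\kappa\lambda\equiv1/q$ modulo $\ZZ$. The differences $w_{(i+\kappa)}-w_{(i)}$ have sum zero. So one of them equals $1/q-m$ with $m\geq1$. For this $i$ let $u_1$ be the transvection $e_i\mapsto e_i+p^me_{i+\kappa}$.

If the weights do not have period $q$, then likewise $w_{(j+q)}-w_{(j)}=-m'$ for some $j$ and some $m'\geq1$. Let $u_2$ be $e_j\mapsto e_j+p^{m'}e_{j+q}$ in that case, and $u_2=1$ otherwise. Both $u_1$ and $u_2$ lie in $K$ and preserve $w$.

Replace $\va$ by $\va_0E_r\cdots E_1u_1u_2$, and insert after every factor a diagonal matrix whose entries are general Teichm\"uller units. Steps (1) and (2) remain valid.

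\vn{\bf (4)} {\it The level torsion.} An entry of $\va^n$, or of $\va^{-n}$, is a sum over the paths through the non-zero entries of the successive factors. Each path contributes, up to sign, a power of $p$ times a monomial in the Teichm\"uller units. The $n$ copies of a unit are twisted by different powers of $\sigma$, so different paths give different monomials. Hence for a given $n$ and general units there is no cancellation: the order of an entry is the least order of a path.

Take a large $n\equiv n_1\pmod h$. The path which follows the resolved curve from $0$ to $n_1$ gives
$$\ord(\va^n)\leq n\lambda-(1+\delta').$$
For $\va^{-n}$ start at $0$ and follow the curve backward. On the way use $a$ times the off-diagonal entry of $u_1^{-1}$, and $b$ times that of $u_2^{-1}$. The path ends at $-n+a\kappa+bq$. We can choose $0\leq a<q$ and $0\leq b<h/q$ such that this is $n_1$. If $u_2=1$, take $b=0$; the path then ends at an index with the same weight as $n_1$. In both cases
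$$\ord(\va^{-n})\leq-n\lambda-(1+\delta')+a/q.$$
As $X$ is isoclinic, the matrix units $x$ in \ref{level} give
$$\ell(X)\geq-\ord(\va^n)-\ord(\va^{-n})>1+2\delta'.$$
Since $\ell(X)$ is an integer, the lemma follows. \B\ref{latt}

\para\label{constr}{\bf Proof of} \ref{low}. We construct a resolution as in \ref{latt} with $\delta'\geq\delta-1$, and with $\delta'=\delta$ if the block is not exceptional. Note that at a crossing of a red and a blue step it is the red one which passes downward.

\vn{\bf (1)} {\it Cycles of one colour.} Both colours occur, because $\delta>0$. No arrow leads from a red cycle to a blue cycle, so some cycle has both colours. For each red cycle choose the first arrow of a shortest directed path from it to a cycle with both colours. For each blue cycle choose the last arrow of a shortest directed path to it from a cycle with both colours. Every chosen arrow comes from a crossing of two steps of the same colour. Make one such crossing an elbow.

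The chosen arrows form a forest. So every cycle of one colour is now inserted, as a detour, in a run of that colour. From now on runs include their detours. A red run passes each of its elbows first on the upper branch and later on the lower branch. A blue run does the opposite. The {\it size} of a run is the absolute change of $\rho$ along it. The sizes of the red runs add up to $\delta$.

{\it These elbows will be admissible, provided all further elbows are admissible and lie at crossings of a red and a blue step.} Indeed, read the final level along one of the present red runs. At a further elbow the run arrives on the upper branch and leaves on the lower one, so the level does not drop. Thus the level is non-decreasing along red runs. Likewise it is non-increasing along blue runs. This proves the assertion.

\vn{\bf (2)} {\it Linking.} Place a minimum $a$ and a maximum $b$ at the same lattice point, $a$ just above and $b$ just below it. The red run leaving $a$ crosses the blue run leaving $b$ within time $O(\eta)$. In the same way the two arriving runs cross just before. Making either one of these crossings an elbow joins red to red and blue to blue, apart from pieces of length $O(\eta)$. We call this {\it linking} $a$ and $b$.

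At the later crossing the passage from red to red is the lower branch; at the earlier crossing it is the upper branch. Outside the short pieces the two choices give the same final levels. So once these levels are known, {\it every link can be made admissible}, independently of the others.

Suppose that we have $c$ curves, and that some minima and maxima are declared {\it active}. Assume that on each curve active minima and active maxima occur and alternate. Call an arc between consecutive active points {\it ascending} if it starts at a minimum, and {\it descending} otherwise. Let $m$ be the number of active minima, and let $a_0$ be one of them.

{\it If $m\equiv c\pmod2$, then by linking active points we can obtain one curve on which only $a_0$ and one maximum $b_0$ are still active. The arc from $a_0$ to $b_0$ is made up of all the ascending arcs.}

To see this, let $m\geq2$ and take an active minimum $a\neq a_0$. Choose an active maximum $b$ which is not adjacent to $a$ among the active points on its curve. This is possible if $m\geq3$. If $m=2$, then $c=2$, and we take $b$ on the other curve. Link $a$ and $b$, and make them inactive. This joins two different ascending arcs and two different descending arcs, so every curve still has active points. The number $m$ drops by one, and $c$ changes by one. Repeat until $m=c=1$.

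\vn
Now let $m$ be the number of all minima and $c$ the number of curves after (1). Condition (E1) says that $m-c$ is odd. If (E1) fails, apply the above with all points active; we get $\delta'=\delta$. In the remaining steps $m-c$ is odd, and we have to change its parity.

\vn{\bf (3)} {\it Suppose that {\rm(E2)} fails.} Two different runs of one colour then follow primitive lattice segments whose determinant has absolute value at least $2$. In the torus these segments cross at a point which is not the lattice point. Make the corresponding crossing of the strands an elbow $z$. This exchanges the tails of the two runs and changes $c$ by one. As $z$ lies on no detour, the conclusion of (1) holds for the new runs.

The two branches of $z$ lie on different new runs. Apply (2), taking for $a_0$ the minimum which is an end of the run containing the upper branch. If this run is red, it comes first on the way from $a_0$ to $b_0$. If it is blue, it comes last on the way back. In both cases $z$ is admissible, and $\delta'=\delta$. This finishes the proof for blocks which are not exceptional.

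\vn{\bf (4)} {\it A short run.} In general, since $m\neq c$, some curve has at least two minima. Let $r$ be the least size of a run on this curve. If $r\leq1$, make the two ends of such a run inactive and apply (2). This gives $\delta'=\delta-r\geq\delta-1$.

\vn{\bf (5)} {\it Suppose that $r>1$.} No strand passes downward through a line $y\in\ZZ$, or upward through a line $y-\tau\in\ZZ$. The same holds for resolved curves. The map $(\tau,y)\mapsto(-\tau,y-\tau)$, with $\lambda$ replaced by $1-\lambda$, preserves this property, the lattice, the vertical order and $\rho$. It exchanges the roles of red and blue. So we may assume that a run of size $r$ is red.

Call this run $R_1$. On its curve consider the consecutive runs
$$U_0\ \mbox{(blue)},\qquad R_1\ \mbox{(red)},\qquad U_1\ \mbox{(blue)},\qquad R_2\ \mbox{(red)}.$$
They are distinct, and all have size at least $r>1$. Let $u$ be the size of $U_1$, and let $a_0$ be the minimum between $U_0$ and $R_1$. We are going to cut out $U_1$ and insert it in $U_0$.

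Lift $U_0$ to the plane so that it ends just above the origin. At each integral time consider the first lattice point above $U_0$. It moves by $(1,0)$ or by $(1,1)$ in each step. The value of $\rho$ at this point is positive at the start and equals $-1$ at the end. Let $O$ be the last of these points for which $\theta=\rho(O)$ is positive. The next one is $O+(1,1)$. So $U_0$ passes below $O$ and above $O'=O+(1,0)$, and
$$0<\theta<\rho(O')=\theta+\lambda\leq1.$$
Lift $R_1$ so that it ends just below $O'$, and lift $R_2$ so that it starts just above $O$.

Along $U_0$ the function $\rho$ falls from a value greater than $1$ to $0$. Along $R_1$ it rises from $\theta+\lambda-r<0$ to $\theta+\lambda\leq1$. Hence $R_1$ is above $U_0$ at the first time when both are defined, whereas it ends below $U_0$. So they cross at a point $z_1$, where $\rho\leq1$.

At the time of $O$ the run $R_2$ is above $U_0$, and from then on $\rho\leq\theta+1$ on $U_0$. Along $R_2$ the function $\rho$ rises from $\theta>0$ to a value greater than $\theta+1$. Hence $R_2$ is below $U_0$ at the last time when both are defined. So they cross at a point $z_2$, where $\rho\leq\theta+1$.

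The run $R_1$ stays below the height of $O$, and $R_2$ stays above it. Therefore $z_1$ precedes $z_2$ on $U_0$. Make $z_1$ and $z_2$ elbows. The curve remains a single curve. It now runs along $U_0$ to $z_1$, along the end of $R_1$, through $U_1$, along the beginning of $R_2$ to $z_2$, and along $U_0$ to $a_0$. It continues along $R_1$ to $z_1$, along $U_0$ to $z_2$, and along the rest of $R_2$.

Make the two ends of $U_1$ inactive, and apply (2) with the chosen $a_0$. Of the ends of our four runs, only the start of $U_0$ and the end of $R_2$ can be linked. By the bounds for $\rho$ found above, $z_1$ and $z_2$ are away from these, so the links do not interfere with them.

Give $a_0$ the level $0$. Then the end of $U_1$ has level $\theta$, and its start has level $\theta+u$. On the three parts into which $z_1$ and $z_2$ cut $U_0$, the function ``level minus $\rho$'' takes, in this order, the values
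$$u-\lambda\ \geq\ r-\theta-\lambda\ \geq\ 0.$$
At both elbows $U_0$ arrives on the lower branch and leaves on the upper one. So both are admissible. On the rest of $R_2$ the level is the same as if $R_2$ had started at level $r-\lambda$ instead of $r$. Hence $\delta'=\delta-\lambda>\delta-1$.

\vn
In all cases \ref{latt} gives the required lift. \B\ref{low}

\section{Comments}

\para\label{ex} The exceptional class cannot be dropped from \ref{th}(c).

\vn{\bf Proposition.} {\it For the word $0^31^40^41^4$ we have $\lfloor2\delta(G)\rfloor+2=5$, but $n(G)=4$.}\\
{\bf Proof.} The four runs have slopes $1/3$, $3/4$, $1/4$, $3/4$, and $\lambda=8/15$. Their sizes are $9/15$, $13/15$, $17/15$, $13/15$, so $\delta(G)=26/15$. Step (4) of \ref{constr} gives $\delta'=17/15$. Hence $n(G)\geq4$.

Let $X$ be any lift; its slopes lie strictly between $0$ and $1$. Let $P$ be as in \ref{pfup}. By \ref{res} it suffices to show $v(P^{-1})\geq-12/5$ for irrational $t\in(0,1)$. Put $x=T^{-1}$ and $y=pT$. Then $xy=p$, $v(x)=t$ and $v(y)=1-t$. The power series in $x$ and $y$ over $W$ form a local ring $R$. Multiply the seven columns of $P$ with $\ep_j=0$ on the right by $x$. We obtain a matrix over $R$ whose columns are, modulo $p$, of the form $xe_j-e_{j+1}$ or $e_j-ye_{j+1}$. Eliminating thirteen unit pivots leaves
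$$P'=\begin{pmatrix}x^3+pq_{11}&-y^4+pq_{12}\\-y^4+pq_{21}&x^4+pq_{22}\end{pmatrix},\qquad q_{ij}\in R.$$
The function $f(t)=D(P')=\cN(X)^*(t)+7t$ is concave, and $f(t)\leq\min(7t,8-8t)$. By Cramer's rule we have to show $f(t)-v(P')\leq12/5$.

The bound for $f$ shows that $f(t)-\min(3t,\,4-4t,\,1+t,\,2-t)\leq34/15$. This settles the case where no $q_{ij}$ is a unit. In the other cases $v(P')\geq\min(3t,4-4t,1)$, and it remains to show $f\leq17/5$. Whenever the products along the two diagonals of $P'$ have different valuations, $f$ is the smaller of these. This gives:
\begin{itemize}
\item if $q_{22}$ is a unit, then $f=1+3t$ for $t$ slightly above $1/4$;
\item if $q_{12}$ and $q_{21}$ are units and $q_{22}$ is not, then $f=2$ for $t$ near $1/2$;
\item if exactly one of $q_{12},q_{21}$ is a unit and $q_{22}$ is not, then $f=5-4t$ for $t$ slightly below $3/4$;
\item if only $q_{11}$ is a unit, then $f=2+t$ or $f=1+4t$ for $t$ slightly above $1/3$, according as the coefficient of $x$ in $q_{22}$ is a unit or not.
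\end{itemize}
By concavity $f$ is bounded everywhere by the linear function found. The inequality $f(t)>17/5$ would force $17/35<t<23/40$. On that interval all five linear functions are less than $17/5$. \B\ref{ex}

\para{\bf Remark.} For exceptional $G$ the theorem leaves the three values $0$, $1$, $2$ for $n(G)-\lfloor2\delta(G)\rfloor$. We have no rule which decides between them, and we do not know whether the value $0$ occurs.

\end{document}
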